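\documentclass[prl,aps,twocolumn]{revtex4-2}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bm}
\begin{document}

\title{Exact Superfluid Fraction of Spin-Orbit Coupled Supersolids from Gain-Loss Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Weak gain and loss excite an oscillating current in a supersolid, and its frequency has been proposed, on numerical evidence, as a measure of the superfluid fraction $f$. Here we show that the frequency alone does not fix $f$, whereas the amplitudes do. If $b_\nu$ and $a_\nu$ are the fractional amplitudes of the spectral lines excited by the gain and loss and by a phase imprint, then $1/f=\sum_\nu|b_\nu|^2/a_\nu$. The identity is exact in the linear response of Gross-Pitaevskii theory, in a trap or in the bulk, with spin-orbit coupling and dipolar interactions of any strength. It needs no calibration curve, elastic constant, or Galilean invariance, and missing or unresolved lines turn it into an upper bound on $f$. At long wavelength it gives the thermodynamic superfluid fraction of a square lattice. For a threefold lattice it gives a stiffness that varies with direction, which distinguishes the two phases.
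\end{abstract}

\maketitle

\emph{Introduction}---A supersolid is a crystal in which only part of the mass responds to a phase twist~\cite{Andreev,Leggett}. Such states now exist in dipolar~\cite{Chomaz} and spin-orbit coupled~\cite{Li,Chisholm} condensates, and much effort goes into measuring this part. In an optical lattice it follows from a sound velocity~\cite{Chauveau,Tao}. In a self-organized crystal it has been inferred from a Josephson oscillation through a junction model~\cite{Biagioni}, and it can be obtained from two sounds through hydrodynamics~\cite{Sindik,Platt}. The hydrodynamic formula assumes long wavelengths and Galilean invariance, and it omits the coupling between strain and density. That coupling is small in single-component dipolar gases~\cite{Blakie}, but it shifts sound speeds by about $10\%$ in some mixtures~\cite{Madhusudan}.

Spin-orbit coupling (SOC) makes the problem harder. It reduces the superfluid density even in a uniform gas~\cite{Zhang}, and it adds parameters to the hydrodynamics, recently worked out for stripes without strain-density coupling~\cite{Poli}. Dong \emph{et al.}~\cite{Dong} took another route. In simulations of a trapped dipolar condensate with Rashba SOC, they drove triangular meron and square skyrmion supersolids with balanced gain and loss. They found that the frequency of the resulting current is correlated with a Leggett-type estimate of the superfluid fraction. The correlation is specific to the simulated parameters, and no relation between the two quantities was derived.

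In this Letter, we derive an exact relation. It compares the driven current with the current that follows a phase imprint, and it involves only their relative line amplitudes. We prove it for finite clouds at any wavelength, where no junction model or hydrodynamics is needed. We then establish its bulk limit with an error estimate and use it to separate square from triangular supersolids.

\emph{The condensate and its driving}---We set $\hbar=M=1$ and describe a spinor $\Psi$ in one or two dimensions by
\begin{align}
\mathcal E=\int d\mathbf r\Big\{&\tfrac12|(\mathbf p+\bm{\mathcal A})\Psi|^2+\Psi^\dagger V\Psi\nonumber\\
&+\tfrac12\sum_{ij}\rho_i\,(U_{ij}*\rho_j)\Big\}.\label{E}
\end{align}
Here $\rho_i=|\Psi_i|^2$ and $\rho=\sum_i\rho_i$. The components of $\bm{\mathcal A}$ are constant Hermitian matrices, $V$ is Hermitian, and the Fourier transforms $\tilde U_{ij}=\tilde U_{ji}$ are real, even, and bounded. The model of Ref.~\cite{Dong} has $\bm{\mathcal A}=\kappa(\sigma_x,\sigma_y)$, $V=r^2/2$ up to a constant, and
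\begin{equation}
\tilde U_{11}=g+g_dF(k/\sqrt2),\quad \tilde U_{22}=g,\quad \tilde U_{12}=g_{12},\label{U}
\end{equation}
where $F(k)=2-3\sqrt\pi ke^{k^2}\mathrm{erfc}(k)$ goes from $2$ at $k=0$ to $-1$ at large $k$. A smooth local Lee-Huang-Yang term only adds a local piece to $U_{ij}$ in the Hessian below.

Let $\Psi$ be stationary, so that $h\Psi=0$ with $h$ the mean-field Hamiltonian minus $\mu$. A perturbation $X=(X^+,X^-)=(\delta\Psi,\delta\Psi^*)$ obeys $i\partial_tX=\Sigma\mathcal HX$, where $\Sigma=\mathrm{diag}(1,-1)$ and
\begin{align}
\langle X,\mathcal HX\rangle={}&\langle X^+,hX^+\rangle+\langle X^-,h^*X^-\rangle\nonumber\\
&+\sum_{ij}\int\delta\rho_i^*\,(U_{ij}*\delta\rho_j),\label{H}
\end{align}
with $\delta\rho_i=\Psi_i^*X_i^++\Psi_iX_i^-$. This form is twice the energy of the perturbation. We extend it to complex $X$ and write $(X,X')=\langle X,\mathcal HX'\rangle$ and $\|X\|^2=(X,X)$.

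We use two weak drives. The \emph{kick} is the imprint $\Psi\to e^{i\epsilon v(\mathbf r)}\Psi$. The \emph{pump} adds $\epsilon w(\mathbf r)\eta$ to $\partial_t\Psi$ for $t>0$, where $\eta$ is a smooth spinor with the symmetry of $\Psi$. The gain and loss $-i\gamma(\mathbf r)$ of Ref.~\cite{Dong} correspond to $\eta=\Psi/2$ and $\epsilon w=-2\gamma$. Other choices of $\eta$ describe spin-selective loss, three-body loss, or an accompanying light shift. Complex patterns $v,w$ stand for linear combinations of two runs.

In a trap, we take $\Psi$ to be invariant under rotation by $2\pi/n$, $n\ge2$, combined with a spin rotation and a phase. The patterns $v,w$ are taken to average to zero over these rotations. Examples are an antisymmetric pair of spots for the square state, and $x$ times a radial function for the triangular one. In an extended crystal we take $v=w=e^{i\mathbf q\cdot\mathbf r}$, and integrals are per unit area.

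We assume $\mathcal H>0$ in the symmetry sector of the drives. In the trap this holds for every ground state whose only zero modes are the global phase and the rotation, because both lie outside that sector. Then $\mathcal H^{-1}\Sigma$ is compact, injective, and self-adjoint for $(\cdot,\cdot)$. Hence the Bogoliubov frequencies $\omega_\nu\neq0$, counted with both signs, have a complete set of projectors $P_\nu$ that are orthogonal in this product.

\emph{Phase twist and superfluid fraction}---Define
\begin{equation}
Z=(i\Psi,-i\Psi^*),\quad X_v=vZ,\quad \Xi=w\,(i\eta,-i\eta^*).
\end{equation}
The kick creates $\epsilon X_v$. Since $h\Psi=0$ and $[v^*,[h,v]]=|\nabla v|^2$, its cost is set by $\|X_v\|^2=\int\rho|\nabla v|^2$, the value for a flow in which all atoms take part. For $\eta=\Psi/2$ and real $w$, the quantity $\langle\Xi,X\rangle=\int w\,\mathrm{Im}\,\Psi^\dagger\delta\Psi$ is the density-weighted phase difference between the gain and loss regions.

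As usual~\cite{Leggett,Fisher}, the superfluid fraction is the part of the twist energy that survives relaxation at fixed phase difference:
\begin{equation}
f=\frac{\min\{\|X\|^2:\langle\Xi,X\rangle=\langle\Xi,X_v\rangle\}}{\|X_v\|^2}.\label{f}
\end{equation}
We require $\langle\Xi,X_v\rangle\ne0$. The density, the crystal, and the spin texture all relax in Eq.~(\ref{f}).

In an inhomogeneous cloud $f$ depends on where the twist is applied. It is not the angular density formula used in Ref.~\cite{Dong}, but it has the two limits that one requires. The bulk limit is Theorem 2 below. For the other, take a symmetric one-dimensional scalar cloud with point gain and loss at $x=\pm\ell/2$. Let $v=x$ between the spots and constant outside. For real $\Psi$, phase and amplitude decouple in Eq.~(\ref{H}). We therefore minimize $\int\rho\,\theta'^2$ at fixed $\theta(\ell/2)-\theta(-\ell/2)=\ell$ and obtain
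\begin{equation}
f=\ell^2\Big/\Big(\int_{-\ell/2}^{\ell/2}\rho\,dx\int_{-\ell/2}^{\ell/2}\frac{dx}{\rho}\Big).\label{leg}
\end{equation}
This is Leggett's fraction of the segment, for any number of droplets.

\emph{Superfluid fraction from the driven current}---We observe $Q=\int v^*\delta\rho$, or the current $J=\int\nabla v^*\cdot\delta\mathbf j$ with $\mathbf j=\mathrm{Re}\,\Psi^\dagger(\mathbf p+\bm{\mathcal A})\Psi$. By continuity, $\dot Q=J$ apart from a constant source term while the pump is on. To first order in $\epsilon$ the two signals have the form
\begin{align}
J_{\rm kick}(t)&=J_0\sum_\nu a_\nu e^{-i\omega_\nu t},\nonumber\\
J_{\rm pump}(t)&=\bar J\Big(1-\sum_\nu b_\nu e^{-i\omega_\nu t}\Big),\label{J}
\end{align}
with $\sum a_\nu=\sum b_\nu=1$. Thus $J_0$ is the initial current after the kick, and $\bar J$ is the mean current under the pump.

\textbf{Theorem 1.} \emph{If every frequency excited by the pump is nondegenerate and has $a_\nu\neq0$, then}
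\begin{equation}
\boxed{\ \frac1f=\sum_\nu\frac{|b_\nu|^2}{a_\nu}\ }\label{main}
\end{equation}
\emph{with the sum taken over $a_\nu\ne0$. Without this assumption the sum is a lower bound on $1/f$, and it remains one if lines are omitted or merged. Equality can always be restored by reading out the exceptional lines with spin-dependent patterns.}

\emph{Proof.} We have $Q=\langle-i\Sigma X_v,X\rangle$, so the equation of motion gives $J=(X_v,X)$. After the kick, $X=\epsilon e^{-i\Sigma\mathcal Ht}X_v$. Under the pump, $i\partial_tX=\Sigma\mathcal H(X+\epsilon X_w)$ with $X_w=\mathcal H^{-1}\Xi$, so $X=\epsilon(e^{-i\Sigma\mathcal Ht}-1)X_w$. This proves Eq.~(\ref{J}), with
\begin{equation}
a_\nu=\frac{\|P_\nu X_v\|^2}{\|X_v\|^2},\qquad b_\nu=\frac{(P_\nu X_v,P_\nu X_w)}{(X_v,X_w)}.\label{ab}
\end{equation}
The constraint in Eq.~(\ref{f}) reads $(X_w,X)=(X_w,X_v)$, so the minimizer is parallel to $X_w$. Therefore
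\begin{equation}
\frac1f=\sum_\nu p_\nu,\qquad p_\nu=\frac{\|X_v\|^2\,\|P_\nu X_w\|^2}{|(X_v,X_w)|^2}.\label{p}
\end{equation}
The Cauchy-Schwarz inequality gives $|b_\nu|^2/a_\nu\le p_\nu$, with equality if $P_\nu$ has rank one and $a_\nu\neq0$. The inequality also holds for any sum of projectors, which covers merged lines. The last statement is proved in Sec.~A of the Supplemental Material. \hfill$\square$

The pump demands a steady current, and the energy stored in that current measures $1/f$. A sudden start leaves the same energy in the oscillations. The kick tells how much energy each line holds per unit of signal. Equivalently, $1/f-1=\sum_\nu|b_\nu-a_\nu|^2/a_\nu$, so the normal component is exactly the mismatch between the two spectra.

Merging all lines gives only $f\le1$, a form of the Bogoliubov inequality~\cite{Stringari}. With a single sound branch, Eq.~(\ref{main}) reduces to the known result that $f$ is the phonon share of the $f$-sum rule~\cite{Zhang}.

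The frequencies play a different role. Since $\Sigma\mathcal HX_w=\Sigma\Xi$,
\begin{equation}
\sum_\nu\omega_\nu^2p_\nu=\mathcal M\equiv\frac{\|X_v\|^2\,\|\Sigma\Xi\|^2}{|(X_v,X_w)|^2}.\label{M}
\end{equation}
For $\eta=\Psi/2$ this is fixed by the equilibrium densities and the interaction, because $(X_v,X_w)=\int\rho v^*w$ and
\begin{equation}
\|\Sigma\Xi\|^2=\tfrac14\int\rho|\nabla w|^2+\sum_{ij}\int w^*\rho_i\,U_{ij}*(w\rho_j).
\end{equation}
Lines with $|\omega_\nu|\ge\Lambda$ thus contribute at most $\mathcal M/\Lambda^2$ to $1/f$. Once the lower lines are measured, $f$ is bracketed from both sides.

The lowest driven frequency $\omega_1$ by itself gives the bound $f\ge\omega_1^2/\mathcal M$, with equality only if no other frequency is excited. It cannot be a universal gauge of $f$. At $\kappa=0$ in a harmonic trap, the center of mass and total momentum obey oscillator equations~\cite{Kohn}, to which the pump adds only constants at first order. The total current used in Ref.~\cite{Dong} then oscillates at the trap frequency for every interaction and every $f$. In that case $v=x$ sees only one line, and another pattern must be used.

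\emph{Extended supersolids}---Now let $V$ be constant or periodic. Let $\Psi$ be smooth and periodic up to a Bloch phase, with mean density $\bar\rho$. We assume that $\mathcal E$ and $\Psi$ have an $n$-fold rotation symmetry, $n=2,3,4$, or $6$. We also assume that $\tilde U$ is Lipschitz at $k=0$ and smooth with bounded derivatives away from it, as in Eq.~(\ref{U}).

Put $\mathbf q=q\mathbf e$ and $s=\mathbf e\cdot\mathbf r$. Consider the twisted and strained states
\begin{equation}
e^{i\tau_0s}\,\Phi(\mathbf r-\bm\tau s),\label{twist}
\end{equation}
where $\Phi$ has the periodicity of $\Psi$ and $\bm\tau$ runs over the spontaneously broken translations. There are $m$ parameters: $m=1$ for a pinned crystal, $2$ for stripes, and $3$ for a planar lattice. Let $\Omega(\tau_0,\bm\tau)$ be the grand potential density minimized over $\Phi$ near $\Psi$. Its Hessian at the origin is
\begin{equation}
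\mathsf K=\begin{pmatrix}\rho_s&\mathbf d^T\\ \mathbf d&\mathsf C\end{pmatrix}.
\end{equation}
Here $\rho_s$ is the thermodynamic superfluid density, $\mathsf C$ is the elastic matrix, and $\mathbf d$ couples superflow to strain.

\textbf{Theorem 2.} \emph{Suppose that $\mathcal H\ge0$ on perturbations with the periodicity of $\Psi$, with only the $m$ symmetry zero modes, and that $\mathsf K>0$. Let the pump change the mean density, $\mathrm{Re}\int\Psi^\dagger\eta\ne0$. Then $\mathcal H>0$ for small $q\ne0$. There is a $\Delta>0$, independent of $q$, such that at most $m$ modes of each sign have $|\omega_\nu|<\Delta$, and}
\begin{equation}
\frac{\bar\rho}{\rho_s-\mathbf d^T\mathsf C^{-1}\mathbf d}=\sum_{|\omega_\nu|<\Delta}p_\nu+O(q).\label{bulk}
\end{equation}
\emph{For even $n$, $\mathbf d=0$ and the left side is $\bar\rho/\rho_s$. The error is $O(q^2)$ if $\tilde U$ is smooth at $k=0$. It is also $O(q^2)$ if $n$ is even and the accompanying spin rotation is diagonal, as for Rashba SOC.}

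The proof is in Sec.~B. It establishes, for spinor crystals, the classical-field form of Josephson's relation between phase susceptibility and stiffness~\cite{Josephson}, using a long-wave reduction in the spirit of Ref.~\cite{Josserand}. Theorem 1 makes this susceptibility accessible without a phase measurement.

The limit does not depend on $\eta$. The assumption of Theorem 1 can also be checked from the data. If the kick shows $m$ distinct acoustic lines of each sign, none is missing or degenerate, and each $p_\nu$ in Eq.~(\ref{bulk}) equals $|b_\nu|^2/a_\nu$. A shear wave that a mirror symmetry decouples from both drives need not be counted.

For a Galilean-invariant supersolid with two longitudinal sounds, let $a$ and $b$ be the total weights of the slower one, and let $\rho_n=\bar\rho-\rho_s$. Equation~(\ref{main}) becomes
\begin{equation}
\frac{\rho_n}{\rho_s}=\frac{(a-b)^2}{a(1-a)}.\label{two}
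\end{equation}
Section D recovers this independently from hydrodynamics at arbitrary strain-density coupling. It also shows why the pump is needed. If that coupling is unknown, the long-wavelength density response to potentials is compatible with every $\rho_s/\bar\rho$ between $0$ and $1$.

\emph{Square and triangular supersolids}---Let $\varphi$ be the angle of $\mathbf e$. In the frame $(\mathbf e,\mathbf e_\perp)$, the quantities $\rho_s$, $\mathbf d$, and $\mathsf C$ are components of tensors of rank two, three, and four. They can therefore contain only the angular harmonics $\{0,2\}$, $\{1,3\}$, and $\{0,2,4\}$, respectively. Rotation symmetry retains the multiples of $n$. For $q\to0$ and at any coupling, Theorem 2 then gives
\begin{align}
f_{\square}(\varphi)&=\rho_s/\bar\rho,\nonumber\\
f_{\triangle}(\varphi)&=f_0+f_6\cos6(\varphi-\varphi_0)\le\rho_s/\bar\rho,\label{ang}
\end{align}
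with constants $f_0$, $f_6$, $\varphi_0$. The square lattice responds isotropically. The threefold lattice can relieve a twist by deforming, and the measurement returns this relaxed stiffness, although $\rho_s$ itself is isotropic. The coupling $\mathbf d$ is the analogue of the piezoelectric effect predicted for superconductors without inversion and time-reversal symmetry~\cite{Piezo}.

The effect can be of order one. In Sec.~C we construct weakly coupled crystals of the untrapped model~(\ref{U}). They have three or four momentum peaks, like the phases of Ref.~\cite{Dong}, and they satisfy the hypotheses of Theorem 2 for generic $\varphi$. As the coupling tends to zero,
\begin{equation}
f_{\square}\to\tfrac12,\qquad f_{\triangle}\to\tfrac13\cos^23\varphi,\label{weak}
\end{equation}
where $\varphi$ is measured from a momentum peak.

The square state has $\rho\to\bar\rho(1+\cos\kappa x\cos\kappa y)$. Along $x$, Leggett's upper and lower expressions~\cite{Leggett} give $1$ and $\langle|\sin\kappa y|\rangle=2/\pi$, and both exceed the true value $1/2$. These density formulas therefore cannot serve to calibrate the dynamics of a Rashba supersolid.

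In an experiment, the kick is a short far-detuned light pulse. Gain is unnecessary, because the uniform part of a loss pattern $1+\cos qs$ lies in another symmetry sector and drops out at linear order. Patterned loss can be produced by resonant light or an electron beam~\cite{Barontini}. A short loss pulse is the simplest choice, since it gives $Q(t)=Q(0)\sum_\nu b_\nu e^{-i\omega_\nu t}$ directly. For spin-independent patterns only the Fourier component $\mathbf q$ of the density is needed, so the lattice need not be resolved. The normalization $J_0=\epsilon\bar\rho q^2$ includes the gapped lines, and it follows from the initial slope of $Q$ or from the imprint depth. The main practical demand is to measure weak lines with good relative accuracy.

\emph{Conclusions}---The amplitudes of two weakly driven oscillations determine the superfluid fraction of a supersolid through Eq.~(\ref{main}). This replaces the numerical correlation of Ref.~\cite{Dong} by an identity. It also removes the restrictions on wavelength, strain-density coupling, and Galilean invariance in the sound-based formula~\cite{Sindik,Platt}. The angular dependence of the same quantity separates square from threefold lattices.

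Our results hold at zero temperature and in the linear response of the Gross-Pitaevskii theory~(\ref{E}). Beyond mean field, real loss also heats the gas, and we have not treated this. The corresponding corrections, and the extension to finite temperature, remain open.

\section*{Supplemental Material}

\emph{A. Missing and degenerate lines}---Let $v'(\mathbf r)$ be a Hermitian matrix field. Use the kick $e^{i\epsilon v'}$ and the observable $\int\Psi^\dagger v'\Psi$. The kick vector is $X_{v'}=(iv'\Psi,-iv'^*\Psi^*)$, which we extend linearly to complex combinations. As in the main text, the line amplitudes per unit $\epsilon$ are $A_\nu=\|P_\nu X_{v'}\|^2$ and $B_\nu=(P_\nu X_{v'},P_\nu X_w)$. We claim that
\begin{equation}
\max_{v'}|B_\nu|^2/A_\nu=\|P_\nu X_w\|^2.
\end{equation}
This determines $p_\nu$, because the remaining factor in Eq.~(\ref{p}) is $|\epsilon J_0|/|\bar J|^2$.

It suffices to show that the vectors $P_\nu X_{v'}$ span the eigenspace. Suppose an eigenvector $X\ne0$ is orthogonal to all of them. Then $\langle\Sigma X_{v'},X\rangle=0$ for all $v'$, that is, $X^+\Psi^\dagger+\Psi(X^-)^T=0$ pointwise. By unique continuation $\Psi\ne0$ almost everywhere, so $X^+=\zeta\Psi$ and $X^-=-\zeta\Psi^*$ for a scalar function $\zeta$. Hence $\|X\|^2=\omega_\nu\langle X,\Sigma X\rangle=0$, a contradiction. For a nondegenerate line, every pattern with $A_\nu\ne0$ attains the maximum.

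\emph{B. Proof of Theorem 2}---We work on one cell with $\mathcal H(q)=e^{-iqs}\mathcal He^{iqs}$, and we drop the factor $e^{iqs}$ from $\Xi$.

(i) Suppose first that $\tilde U$ is smooth. Then $\mathcal H(q)=\mathcal H_0+q\mathcal H_1+q^2\mathcal H_2+\dots$ is a smooth family of forms on the Sobolev space $H^1$. The zero modes of $\mathcal H_0$ are $Z_0=Z$ and $Z_j=-\partial_j(\Psi,\Psi^*)$. The spectrum of $\mathcal H_0$ is discrete, so it is coercive on their $L^2$-orthogonal complement, whose projector we call $\Pi$. Hence $\mathcal H_\perp=\Pi\mathcal H(q)\Pi\ge\Delta>0$ on that complement for small $q$.

By the implicit function theorem, the minimizer $\Phi$ in Eq.~(\ref{twist}) is smooth in $\tau=(\tau_0,\bm\tau)$ once its phase and position are fixed. Put $Y_a=\partial_{\tau_a}(\Phi,\Phi^*)$ at $\tau=0$. The states~(\ref{twist}) are then all stationary at the same $\mu$, so $\mathcal H(sZ_a+Y_a)=0$. Differentiating $\mathcal H(e^{iqs}Z_a)=e^{iqs}\mathcal H(q)Z_a$ at $q=0$ gives $i\mathcal H(sZ_a)=\mathcal H_1Z_a$. Thus
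\begin{equation}
\mathcal H_0Y_a=i\mathcal H_1Z_a,\qquad\langle Z_b,\mathcal H_1Z_a\rangle=0.\label{Y}
\end{equation}

Write $\Phi=\sum_{\mathbf k}c_{\mathbf k}e^{i\mathbf k\cdot\mathbf r}$, and let $\rho_{\mathbf G}$ be the vector of Fourier coefficients of its component densities. The deformation~(\ref{twist}) shifts $\mathbf k$ by $(\tau_0-\mathbf k\cdot\bm\tau)\mathbf e$ and $\mathbf G$ by $-(\mathbf G\cdot\bm\tau)\mathbf e$. At fixed $\Phi=\Psi$, the second derivative of the grand potential density along $\tau$ is therefore
\begin{equation*}
\sum_{\mathbf k}(\tau_0-\mathbf k\cdot\bm\tau)^2|c_{\mathbf k}|^2+\tfrac12\sum_{\mathbf G}(\mathbf G\cdot\bm\tau)^2\rho_{\mathbf G}^\dagger\,\partial_{\mathbf e}^2\tilde U(\mathbf G)\,\rho_{\mathbf G}.
\end{equation*}
By Eq.~(\ref{H}) this equals $\sum_{ab}\tau_a\tau_b\langle Z_a,\mathcal H_2Z_b\rangle$. Relaxing $\Phi$ gives
\begin{equation}
\mathsf K_{ab}=\langle Z_a,\mathcal H_2Z_b\rangle-\langle Y_a,\mathcal H_0Y_b\rangle,\label{K}
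\end{equation}
where both terms are real. Rotation symmetry forbids a density change linear in $\tau_0$, so $\rho_s$ is the same at fixed $\mu$ and at fixed $\bar\rho$. A rotation by $\pi$ reverses the twist and preserves the strain, so $\mathbf d=0$ for even $n$.

(ii) By Eqs.~(\ref{Y}) and (\ref{K}), the Schur complement of $\mathcal H(q)$ on the zero modes is
\begin{align}
\mathsf S_{ab}&=\langle Z_a,\mathcal HZ_b\rangle-\langle\Pi\mathcal HZ_a,\mathcal H_\perp^{-1}\Pi\mathcal HZ_b\rangle\nonumber\\
&=q^2\mathsf K_{ab}+O(q^3).
\end{align}
Hence $\mathcal H(q)>0$ for small $q\neq0$. For any vectors $W,W'$, block inversion gives
\begin{equation}
\langle W,\mathcal H^{-1}W'\rangle=\langle\Pi W,\mathcal H_\perp^{-1}\Pi W'\rangle+\xi[W]^\dagger\mathsf S^{-1}\xi[W'],\label{inv}
\end{equation}
where $\xi_a[W]=\langle Z_a-\mathcal H_\perp^{-1}\Pi\mathcal HZ_a,W\rangle$ is smooth in $q$.

At $q=0$ we have $\xi_0[\Xi]=\beta\equiv2\,\mathrm{Re}\int\Psi^\dagger\eta$. The other components $\xi_j[\Xi]$ vanish there, because they form a vector that is invariant under the rotation. So $q^2R(q)$, with $R=\langle\Xi,\mathcal H^{-1}\Xi\rangle$, is smooth and tends to $\beta^2(\mathsf K^{-1})_{00}$.

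The conjugation $(X^+,X^-)\to(X^{-*},X^{+*})$ fixes $\Xi$ and maps $\mathcal H(q)$ to $\mathcal H(-q)$. Thus $R$ is even in $q$. Using $\|X_v\|^2=\bar\rho q^2$ and $(X_v,X_w)=\beta$ in Eq.~(\ref{p}), we obtain
\begin{equation}
1/f=\bar\rho q^2R/\beta^2=\bar\rho\,(\mathsf K^{-1})_{00}+O(q^2).\label{lim}
\end{equation}
Here $(\mathsf K^{-1})_{00}=1/(\rho_s-\mathbf d^T\mathsf C^{-1}\mathbf d)$.

(iii) Now allow a cusp in $\tilde U$. Steps (i) and (ii) apply to the kernel that is made constant near $k=0$, which has the same periodic states and the same $\mathsf K$. The true operator differs from it by $\sum_{ij}\varepsilon_{ij}|D_i\rangle\langle D_j|$. Here $\varepsilon=\tilde U(q\mathbf e)-\tilde U(0)=O(q)$, and $\langle D_i,X\rangle$ is the cell average of $\delta\rho_i$.

The zero modes do not change mean densities, so $\xi[D_i]=O(q)$. For the smooth kernel, Eq.~(\ref{inv}) then gives $\chi_{ij}=\langle D_i,\mathcal H^{-1}D_j\rangle=O(1)$. It also shows that $qy_i$ is smooth, where $y_i=\langle D_i,\mathcal H^{-1}\Xi\rangle$. Since $\chi\varepsilon\to0$, positivity is preserved, and $R$ changes by $-y^\dagger\varepsilon(1+\chi\varepsilon)^{-1}y=O(1/q)$. The error in Eq.~(\ref{lim}) becomes $O(q)$.

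For even $n$ with a diagonal spin rotation, the rotation by $\pi$ fixes $\Xi$ and each $D_i$ and reverses $q$. Then $y$ is even, hence bounded, and the error stays $O(q^2)$.

(iv) Suppose that $m+1$ independent modes had $0<\omega_\nu<\Delta$. Every nonzero $X$ in their span would satisfy $\langle X,\mathcal HX\rangle<\Delta\langle X,\Sigma X\rangle\le\Delta\langle X,X\rangle$. This span meets the range of $\Pi$, which has codimension $m$, contradicting $\mathcal H_\perp\ge\Delta$. Negative frequencies are treated in the same way.

Finally, $\|\Sigma\Xi\|^2$ stays bounded as $q\to0$, so $\mathcal M=O(q^2)$. By Eq.~(\ref{M}), the modes with $|\omega_\nu|\ge\Delta$ contribute $O(q^2)$ to $1/f$. This proves Eq.~(\ref{bulk}). \hfill$\square$

\emph{C. Weakly coupled Rashba crystals}---Few-wave crystals of Rashba gases were studied in Ref.~\cite{Gopalakrishnan}, and the softness of Rashba stripes in Ref.~\cite{Jian}. Here we check the hypotheses of Theorem 2 and evaluate $\mathsf K$.

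Remove the trap and scale $U\to\lambda U$ and $\mu\to\lambda\mu$, with the lower band written as $\frac12(|\mathbf k|-\kappa)^2$. Let $\mathbf k_j$ have length $\kappa$ and angle $\varphi_j=2\pi j/n$, where $n=3$ or $4$. Allow the momenta in $\mathbf k_1$ plus the lattice generated by the differences $\mathbf k_i-\mathbf k_j$. Only the $n$ points $\mathbf k_j$ lie on the Rashba ring, so all other amplitudes are gapped. Eliminating them by the implicit function theorem gives
\begin{equation}
\Psi=\sum_j\frac{c_j}{\sqrt2}\,e^{i\mathbf k_j\cdot\mathbf r}\binom{1}{-e^{i\varphi_j}}+O(\lambda).
\end{equation}
The reduced grand potential is $\lambda(E_4-\mu\bar\rho)+O(\lambda^2)$.

Write $N_j=|c_j|^2$ and $\varphi_{ij}=\varphi_i-\varphi_j$, and take $g,g_d>0$ and $g_{12}\ge0$. For large $\kappa$ we have $F\to-1$ at the nonzero reciprocal vectors, and
\begin{align}
E_4={}&\tfrac14(g+g_{12}+g_d)\bar\rho^2-\delta_{n4}\,g_d\,\mathrm{Re}(c_1c_3c_2^*c_4^*)\nonumber\\
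&+\tfrac14\sum_{i<j}(2g-g_d+2g_{12}\cos\varphi_{ij})N_iN_j.
\end{align}
Consider the state with all $c_j=\sqrt{\bar\rho/n}$.

For $n=3$, all three phases are symmetry directions. The state is a nondegenerate minimum at fixed $\bar\rho$ if $g_d+g_{12}>2g$, and its energy is $E_4=(5g+2g_{12}+2g_d)\bar\rho^2/12$.

For $n=4$, three phases are symmetry directions and the fourth is locked by $g_d$. The variation $\delta N=z(1,0,-1,0)$ and its rotated partner each cost $(3g_d-2g+2g_{12})z^2/4$. The variation $\delta N=z(1,-1,1,-1)$ costs $(3g_d-2g-2g_{12})z^2/2$. The state is thus a nondegenerate minimum if $3g_d>2(g+g_{12})$, and its energy is $E_4=(14g+6g_{12}+3g_d)\bar\rho^2/32$.

In both cases $E_4>0$, so the minimum is also nondegenerate at fixed $\mu$. It persists, with its rotation symmetry, for large finite $\kappa$ and small $\lambda$. These states are local minima in their cells, and we do not claim that they are global ground states.

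The deformation~(\ref{twist}) adds $\frac12\sum_jN_j(|\mathbf k_j+z_j\mathbf e|-\kappa)^2$ to the reduced potential, where $z_j=\tau_0-\mathbf k_j\cdot\bm\tau$. All other dependence on $\tau$ is $O(\lambda)$. The mixed derivatives in $\tau$ and $c$ are $O(\lambda)$, and the nonzero eigenvalues of the Hessian in $c$ are of order $\lambda$. Relaxing $c$ therefore contributes $O(\lambda)$, and
\begin{equation}
\tau^T\mathsf K\tau=\frac{\bar\rho}{n}\sum_j\cos^2(\varphi-\varphi_j)\,z_j^2+O(\lambda).
\end{equation}
This is positive for small $\lambda$ when none of the cosines vanishes.

For $n=4$ we read off $\rho_s\to\bar\rho/2$. For $n=3$ and $\tau_0=1$, varying $\bm\tau$ makes the $z_j$ arbitrary subject to $\sum_jz_j=3$. The minimum is $3\bar\rho/\sum_j\sec^2(\varphi-\varphi_j)$. The identity $\sum_j\sec^2(\varphi-\varphi_j)=9\sec^23\varphi$ then gives Eq.~(\ref{weak}).

\emph{D. Comparison with hydrodynamics}---For a Galilean-invariant supersolid with $\bar\rho=1$, the phase $\theta$ and the displacement $u$ obey~\cite{Hydro}
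\begin{align}
&\partial_t\delta\rho+\partial_x(\rho_s\partial_x\theta+\rho_n\partial_tu)=\text{source},\nonumber\\
&\partial_t\theta=-\alpha_{\rho\rho}\delta\rho-\alpha_{\rho u}\partial_xu,\nonumber\\
&\rho_n\partial_t(\partial_tu-\partial_x\theta)=\partial_x(\alpha_{\rho u}\delta\rho+\alpha_{uu}\partial_xu).
\end{align}
Put $r=\rho_s/\rho_n$, $\Gamma=\alpha_{uu}-\alpha_{\rho u}$, and $c_a^2=\alpha_{\rho\rho}-2\alpha_{\rho u}+\alpha_{uu}$. The sound speeds satisfy
\begin{align}
c_+^2+c_-^2&=c_a^2+r\alpha_{uu},\nonumber\\
c_+^2c_-^2&=r(\alpha_{\rho\rho}\alpha_{uu}-\alpha_{\rho u}^2).\label{cs}
\end{align}
For a constant source,
\begin{equation}
\partial_t^2\delta\rho=\partial_x^2\big[(\alpha_{\rho\rho}-\alpha_{\rho u})\delta\rho-\Gamma\partial_xu\big].
\end{equation}

A kick starts with $\partial_t\partial_xu=-\partial_t\delta\rho$, and the pump starts with $\partial_tu=0$. The third time derivative of $\delta\rho$ at $t=0$ then shows that the mean of $c^2$ is $c_a^2$ with the weights $a_\nu$, and $c_a^2-\Gamma$ with the weights $b_\nu$. Together with Eq.~(\ref{cs}), this gives
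\begin{align}
(b-a)(c_+^2-c_-^2)&=\Gamma,\nonumber\\
a(1-a)(c_+^2-c_-^2)^2&=(c_+^2-c_a^2)(c_a^2-c_-^2)=r\Gamma^2.
\end{align}
For $\Gamma\ne0$, eliminating $\Gamma$ yields Eq.~(\ref{two}).

The density response to potentials depends only on $c_\pm$ and $a$. For any $\zeta>0$, these are unchanged by $r\to r/\zeta^2$, $\alpha_{uu}\to\zeta^2\alpha_{uu}$, and $\Gamma\to\zeta\Gamma$ at fixed $c_a^2$. Stability is preserved by Eq.~(\ref{cs}). That response therefore leaves $r$ undetermined, and the weight $b$ removes the ambiguity. When $\alpha_{\rho u}=0$, the pump acts like a ramped potential, so $b_\nu\propto a_\nu/\omega_\nu^2$, and Eq.~(\ref{two}) reduces to the formula of Ref.~\cite{Sindik}.

\end{document}
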